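\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ov}{ov}
\newcommand{\IEr}{\mathrm{IE}_{\mathrm{rank}}}
\newcommand{\IEf}{\mathrm{IE}_{\mathrm{full}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\begin{document}
\title{Maxwell-independence bounds the rank of the generic rigidity matroid in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em Maxwell-independent} in $d$ dimensions if any $n\ge d$ of its vertices span at most $dn-\binom{d+1}{2}$ edges. Cheng and Sitharam proved for $d=3$, and conjectured for all $d$, that the rank of a graph $G$ in the $d$-dimensional generic rigidity matroid is at most the number of edges in any maximal Maxwell-independent subgraph of $G$. Guler and Jackson verified this for $d\le 11$. We prove the conjecture for every $d$.

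The proof gives an inclusion-exclusion bound on the rank for every cover whose members satisfy a simple overlap count. As a consequence, the upper bound in Dress' conjectured rank formula, recently proved for $d=3$ by Jackson, Jord\'an and Vill\'anyi, holds in all dimensions. We also prove the conjecture for the cofactor and hyperconnectivity matroids, and we show that the ordering of components on which the earlier approach relies need not exist in high dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}

No combinatorial description is known of the graphs that are generically rigid in $\R^d$ when $d\ge3$. It is therefore useful to have estimates of the rank of the rigidity matrix that can be obtained by counting alone.

\medskip\noindent
Let $G=(V,E)$ be a finite simple graph. Let $p:V\to\R^d$ be {\em generic}, meaning that its coordinates are algebraically independent over $\mathbb{Q}$. The {\em rigidity matrix} has a row for each edge $uv$, with $p(u)-p(v)$ in the $d$ columns of $u$, with $p(v)-p(u)$ in the $d$ columns of $v$, and with zeros elsewhere. Its row matroid is the {\em $d$-dimensional generic rigidity matroid} of $G$, whose rank we denote by $\rank_d(G)$. The linear dependencies among the rows are the {\em stresses} of $G$. They are the maps $\omega:E\to\R$ with
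\begin{equation}\label{eq:stress}
\sum_{u:\,uv\in E}\omega(uv)\,\bigl(p(u)-p(v)\bigr)=0\qquad\text{for all }v\in V,
\end{equation}
and they form a space of dimension $|E|-\rank_d(G)$.

\medskip\noindent
If $|V|\ge d$, then $\rank_d(G)\le d|V|-\binom{d+1}{2}$, and $G$ is {\em rigid} when equality holds. This gives Maxwell's necessary condition for independence \cite{Maxwell}: every $X\subseteq V$ with $|X|\ge d$ induces at most $d|X|-\binom{d+1}{2}$ edges. Following \cite{CS}, we call a graph with this property {\em Maxwell-independent}; the term in \cite{GJ} is {\em $d$-sparse}. For $d\le2$ the condition is also sufficient. For $d\ge3$ it is not, and two maximal Maxwell-independent subgraphs of one graph may differ in size. In 2008, Jord\'an asked the following for $d=3$ (see \cite{CS}).

\medskip
{\em Question ($\star$):} Is $\rank_d(G)$ a lower bound on the number of edges of {\em each} maximal Maxwell-independent subgraph of $G$?

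\medskip\noindent
Cheng and Sitharam \cite{CS} answered yes for $d=3$ and conjectured the same answer for all $d$ \cite[Conjecture 1]{CS}. Jackson extended their theorem to $d\le5$. Guler and Jackson \cite{GJ} then reached $d\le11$, which is the best previous result that we know of.

\medskip\noindent
Our main result (Theorem \ref{thm:main}, Section \ref{sec:main}) answers Question ($\star$) affirmatively in every dimension. The earlier proofs look for a component of the Maxwell-independent subgraph whose shared edges are independent. We show instead that the stress spaces of all the components form a direct sum (Theorem \ref{thm:IE}). By \eqref{eq:stress}, a stress restricts at each vertex to a linear dependency among generic vectors. Whiteley's theorem on scene analysis \cite{Wscene} says when spaces of such dependencies form a direct sum, and its hypothesis follows from a count of Guler and Jackson. We include proofs of both ingredients.

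\medskip\noindent
In Section \ref{sec:further} we show that the component sought in the earlier proofs may fail to exist (Proposition \ref{prop:example}). We then prove Dress' upper bound in all dimensions (Theorem \ref{thm:dress}) and treat the cofactor and hyperconnectivity matroids (Theorem \ref{thm:other}). Section \ref{sec:open} lists open problems.

\section{Main Result and Proof}\label{sec:main}

Throughout, $d\ge1$ is arbitrary and $D=\binom{d+1}{2}$. Maximality of a subgraph refers to its edge set, and $G[X]$ is the subgraph induced by $X$.

\begin{thm}\label{thm:main}
For every $d\ge1$, every graph $G$, and every maximal Maxwell-independent subgraph $\M$ of $G$ in $d$ dimensions,
\[
|E(\M)|\ \ge\ \rank_d(G).
\]
In particular, if $G=(V,E)$ is rigid in $\R^d$ and $|V|\ge d$, then every such $\M$ has exactly $d|V|-D$ edges.
\end{thm}

We need three definitions.

\begin{dfn}
Let $\M$ be Maxwell-independent. A vertex set $X$ is {\em tight} if $|X|\ge d$ and $|E(\M[X])|=d|X|-D$. The inclusion-maximal tight sets are the {\em components} of $\M$.
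\end{dfn}

A {\em family} is a finite indexed collection of subsets of $V$, with repetitions allowed. Given a family $\X$, we write $n_U$ for the number of its members that contain $U\subseteq V$. The following counts are the $d$-dimensional versions of those in \cite{CS}.

\begin{dfn}
Let $G=(V,E)$ be a graph and $\X$ a family. Let $f$ be the number of edges $e\in E$ with $n_e=0$. The {\em inclusion-exclusion (IE) counts} of $\X$ in $G$ are
\begin{align*}
\IEr(\X)&=f+\sum_{X\in\X}\rank_d(G[X])-\sum_{e\in E:\ n_e\ge1}(n_e-1),\\
\IEf(\X)&=f+\sum_{X\in\X}(d|X|-D)-\sum_{e\in\binom V2:\ n_e\ge1}(n_e-1).
\end{align*}
We use the second count only when every member has at least $d$ vertices.
\end{dfn}

\begin{dfn}
The {\em overlap} of a family $\Y$ is
\[
\ov(\Y)=\sum_{X\in\Y}|X|-\Bigl|\bigcup_{X\in\Y}X\Bigr|.
\]
A family $\X$ is {\em $k$-light} if $\ov(\Y)\le k(|\Y|-1)$ for every nonempty subfamily $\Y$. It is {\em admissible} if $\ov(\Y)\le(d+1)(|\Y|-1)$ for every nonempty subfamily $\Y$ whose members have a vertex in common.
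\end{dfn}

Every $(d+1)$-light family is admissible. A vertex that lies in $n\ge1$ members contributes $n-1$ to the overlap. Hence deleting one vertex from one member lowers the overlap by $0$ or $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $\M$ to have vertex set $V(G)$. Let $\X$ be its family of components. By Lemma \ref{lem:thin} and Proposition \ref{prop:light} below, $\X$ is $d$-light and hence admissible. Theorem \ref{thm:IE} below then gives $\rank_d(G)\le\IEf(\X)$.

Let $e\in E(G)\setminus E(\M)$. Since $\M+e$ is not Maxwell-independent, both ends of $e$ lie in a tight set of $\M$, so $n_e\ge1$. Thus the $f$ edges of $G$ with $n_e=0$ all belong to $\M$. Counting the edges of $\M$ component by component gives
\[
|E(\M)|=f+\sum_{X\in\X}(d|X|-D)-\sum_{e\in E(\M):\ n_e\ge1}(n_e-1).
\]
Comparing this with the definition of $\IEf(\X)$, we obtain
\begin{equation}\label{eq:refined}
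\rank_d(G)\ \le\ \IEf(\X)\ =\ |E(\M)|-\sum_{e\in\binom V2\setminus E(\M):\ n_e\ge1}(n_e-1)\ \le\ |E(\M)|.
\end{equation}
The last assertion of the theorem follows because $|E(\M)|\le d|V|-D$.
\end{proof}

Inequality \eqref{eq:refined} improves on the conjectured bound whenever two components share a pair of vertices that are nonadjacent in $\M$.

It remains to prove the three results just used. The first is standard; see \cite{CS,GJ}.

\begin{lem}\label{lem:thin}
Two distinct components of a Maxwell-independent graph share at most $d-1$ vertices.
\end{lem}

\begin{proof}
Write $i(X)$ for the number of edges induced by $X$. If $X$ and $Y$ are tight and $|X\cap Y|\ge d$, then
\[
i(X\cup Y)\ \ge\ i(X)+i(Y)-i(X\cap Y)\ \ge\ d|X\cup Y|-D.
\]
So $X\cup Y$ is tight, and $X$ and $Y$ cannot be distinct components.
\end{proof}

The next proposition is due to Guler and Jackson, who prove a slightly stronger inequality \cite[Lemma 2.3(c)]{GJ}. It generalizes a count in \cite[Lemma 2]{CS}. The proof below is a shortened form of theirs.

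\begin{prop}\label{prop:light}
Let $\M$ be a Maxwell-independent graph with vertex set $V$. Let $\X$ be a family of tight sets, any two of which share at most $d-1$ vertices. Then $\X$ is $d$-light.
\end{prop}

\begin{proof}
The hypothesis passes to subfamilies, so it suffices to show that $\ov(\X)\le d(|\X|-1)$ for nonempty $\X$. For $U\subseteq V$ put
\[
a(U)=\max\{n_U-1,0\},\qquad
b(U)=\sum_{x\in V\setminus U}a(U\cup\{x\}),\qquad
c(U)=\sum_{e\in\binom{V\setminus U}{2}}a(U\cup e).
\]
We prove by induction on $j=1,\dots,d$ that
\begin{equation}\label{eq:ind}
b(U)\le j\,a(U)\qquad\text{whenever }|U|=d-j.
\end{equation}
The case $j=d$ is the desired inequality, because $b(\emptyset)=\ov(\X)$ and $a(\emptyset)=|\X|-1$.

If $j=1$, then $b(U)=0$, since no $d$ vertices lie in two members. Now let $j\ge2$ and $s=|U|=d-j$, and abbreviate $a(U),b(U),c(U)$ to $a,b,c$. If $a=0$, then $b=0$. Otherwise let $X_1,\dots,X_{a+1}$ be the members containing $U$, and let $Z$ be their union. Then
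\[
|Z|=\sum_i|X_i|-sa-b .
\]
An edge $e$ lies in exactly $n_{U\cup e}$ of the sets $X_i$. Distinguishing the pairs with two, one and no ends in $U$, we get
\[
|E(\M[Z])|\ \ge\ \sum_i(d|X_i|-D)-\sum_{e\in\binom V2}a(U\cup e)
\ =\ \sum_i(d|X_i|-D)-\binom s2a-sb-c .
\]
On the other hand, $|E(\M[Z])|\le d|Z|-D$. Since $D+\binom s2-ds=\binom{j+1}{2}$, these relations give
\[
jb\ \le\ \binom{j+1}{2}a+c .
\]
By the induction hypothesis,
\[
2c=\sum_{x\in V\setminus U}b(U\cup\{x\})\ \le\ (j-1)\sum_{x\in V\setminus U}a(U\cup\{x\})=(j-1)b .
\]
Therefore $\frac{j+1}{2}\,b\le\binom{j+1}{2}a$, which is \eqref{eq:ind}.
\end{proof}

We now turn to linear algebra. For a finite set $N$, a map $q:N\to\R^k$ and $X\subseteq N$, let
\[
W_q(X)=\Bigl\{w\in\R^N:\ w\text{ vanishes outside }X,\ \ \sum_{u\in N}w(u)q(u)=0\Bigr\}.
\]
The following lemma is a form of Whiteley's theorem on generic pictures \cite{Wscene}. We prove it by an argument with Hall's theorem that is familiar from coding theory; compare \cite{DSY}.

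\begin{lem}\label{lem:scene}
Let $q:N\to\R^k$ be generic, and let $\X$ be a $k$-light family of subsets of $N$. Then the sum $\sum_{X\in\X}W_q(X)$ is direct.
\end{lem}

\begin{proof}
Any $k$ of the vectors $q(u)$ are linearly independent. So members with at most $k$ elements have $W_q(X)=0$ and may be discarded, and we may assume that some member remains.

For each remaining $X$, choose a $k$-subset $B_X$ and form the sets $B_X\cup\{x\}$ for $x\in X\setminus B_X$. List all these sets, over all $X$, as $Y_1,\dots,Y_s$. Cramer's rule gives a vector $w_j(q)$ spanning $W_q(Y_j)$, whose entries on $Y_j$ are signed $k\times k$ minors of $q$. The vectors arising from $X$ form a basis of $W_q(X)$. We must therefore show that $w_1(q),\dots,w_s(q)$ are linearly independent. Their entries are integer polynomials in the coordinates of $q$, so it is enough to find one map $q'$ for which $w_1(q'),\dots,w_s(q')$ are independent.

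We first claim that
\begin{equation}\label{eq:hall}
\Bigl|\bigcup_{j\in J}Y_j\Bigr|\ \ge\ |J|+k\qquad\text{for every nonempty }J\subseteq\{1,\dots,s\}.
\end{equation}
Suppose that the sets $Y_j$, $j\in J$, arise from exactly $m$ members of $\X$. Shrink each of these members to the union of the sets $Y_j$, $j\in J$, arising from it. The shrunken members have total size $|J|+km$ and overlap at most $k(m-1)$. This proves \eqref{eq:hall}.

Let $A$ be a real matrix with rows $1,\dots,s$ and columns $N$. Give it algebraically independent entries in the positions $(j,u)$ with $u\in Y_j$, and zeros elsewhere. Let $T\subseteq N$ with $|T|=k$. By \eqref{eq:hall} and Hall's theorem, the sets $Y_j\setminus T$ have distinct representatives. Hence the columns of $A$ outside $T$ already have rank $s$, and so every vector in $\R^T$ extends to a vector in $\ker A$.

It follows that the tuples $(z_1,\dots,z_k)\in(\ker A)^k$ whose restrictions to $T$ are independent form a nonempty Zariski-open set. Choose a tuple that lies in this set for every $T$, and put $q'(u)=(z_1(u),\dots,z_k(u))$. Any $k$ of the vectors $q'(u)$ are independent, so $W_{q'}(Y_j)$ is the line spanned by the nonzero vector $w_j(q')$. Row $j$ of $A$ is a nonzero vector on this line. As the rows of $A$ are independent, so are the $w_j(q')$.
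\end{proof}

The conclusion of Lemma \ref{lem:scene} is unchanged if each $q(u)$ is multiplied by a nonzero scalar, since this only rescales the coordinates of $\R^N$.

We can now prove the bound that completes the proof of Theorem \ref{thm:main}. It makes no sparsity assumption on the graph.

\begin{thm}\label{thm:IE}
Let $G=(V,E)$ be any graph and $\X$ an admissible family. Then:
\begin{enumerate}
\item[(a)] the stress spaces of the graphs $G[X]$, $X\in\X$, form a direct sum in $\R^E$;
\item[(b)] $\rank_d(G)\le\IEr(\X)$;
\item[(c)] if every member has at least $d$ vertices, then $\rank_d(G)\le\IEf(\X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For each $X\in\X$, let $\omega_X$ be a stress of $G[X]$, extended by zero to all pairs of vertices. Suppose that $\sum_X\omega_X=0$.

Fix $v\in V$. Put $N=V\setminus\{v\}$ and $q(u)=p(u)-p(v)$ for $u\in N$. The map $q:N\to\R^d$ is generic. For each member $X$ containing $v$, define $w_X(u)=\omega_X(uv)$. By \eqref{eq:stress} we have $w_X\in W_q(X\setminus\{v\})$, and these vectors sum to zero.

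Deleting $v$ from $m$ sets that all contain it lowers their overlap by $m-1$. Admissibility therefore says that the sets $X\setminus\{v\}$, for $v\in X\in\X$, form a $d$-light family. By Lemma \ref{lem:scene}, every $w_X$ is zero. So every $\omega_X$ vanishes on the edges at $v$. Since $v$ was arbitrary, every $\omega_X$ is zero.

(b) A stress of $G[X]$ is also a stress of $G$, so (a) gives
\[
|E|-\rank_d(G)\ \ge\ \sum_{X\in\X}\bigl(|E(G[X])|-\rank_d(G[X])\bigr).
\]
Substituting $\sum_X|E(G[X])|=\sum_{e\in E}n_e$ gives (b).

(c) Obtain $\widehat G$ from $G$ by making every member of $\X$ a clique. This does not change $f$ and does not decrease the rank. Now apply (b) to $\widehat G$ and use $\rank_d(\widehat G[X])\le d|X|-D$.
\end{proof}

\noindent
{\bf Remark.} The constant $d+1$ in the definition of admissibility is best possible. The union of two cliques with exactly $d+2$ common vertices has rank $d|V|-D$, while both IE counts of the two cliques equal $d|V|-D-1$.

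\section{Further Upper Bounds Using IE Counts}\label{sec:further}

\subsection{Relation to Earlier Bounds}\label{sec:earlier}

Jackson and Jord\'an \cite{JJ} obtained IE bounds for $d=3$ from covers whose shared pairs are independent, and from iterated versions of such covers. The proofs in \cite{CS,GJ} rest on a similar property: some component meets the others in an independent set of edges.

Guler and Jackson proposed this as a route to all dimensions \cite[Section 4, Remark 3]{GJ}. They suggested showing that the components can always be ordered so that the pairs which each one shares with its predecessors are independent. The next example shows that such an ordering need not exist, since no component can come last.

\begin{prop}\label{prop:example}
For every $d\ge106$ there is a Maxwell-independent graph with exactly eight components, such that each component induces a dependent graph and each pair of vertices in a component also lies in a second component.
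\end{prop}

\begin{proof}
Put $b=26$ and $a=d-29\ge77$, so that $a+b=d-3$. Take disjoint cliques $A_1,A_2$ of size $a$ and $B_1,B_2$ of size $b$. Take two further sets $C_1,C_2$ of size $8$, each inducing a double banana. (This graph consists of two copies of $K_5$ glued along an edge, with that edge deleted. It has $18$ edges and is Maxwell-independent in $3$ dimensions.) Join two vertices whenever their sets are named by different letters, and add no other edges.

Let $\mu(S)$ be the number of nonadjacent pairs in $S$. For $|S|=d+t$ with $t\ge0$, Maxwell's inequality reads $\mu(S)\ge\binom t2$, with equality exactly when $S$ is tight. Each set $X_{ijl}=A_i\cup B_j\cup C_l$ has $t=5$ and $\mu=10$, so it is tight.

Now let $S$ be any set of size $d+t$ with $t\ge0$. Put $T=S\cap(C_1\cup C_2)$ and
\[
x=(|S\cap(A_1\cup A_2)|-a)_+,\qquad y=(|S\cap(B_1\cup B_2)|-b)_+,\qquad z=(|T|-3)_+,
\]
where $r_+=\max\{r,0\}$. Then $t\le x+y+z$, and $x\le a$, $y\le b$, $z\le13$. We have $|S\cap A_1|\,|S\cap A_2|\ge ax$ and $|S\cap B_1|\,|S\cap B_2|\ge by$.

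Also $\mu(T)\ge\binom z2$, with strict inequality if $T$ meets both $C_1$ and $C_2$. This is clear for $|T|\le2$. For $|T|\ge3$ it holds because $T$ induces at most $3|T|-6$ edges, and at most $3|T|-8$ if it meets both sets. Altogether,
\[
\mu(S)\ \ge\ ax+by+\binom z2 .
\]

If $x=y=0$, then $t\le z$ and so $\mu(S)\ge\binom t2$. The inequality is strict unless $S$ lies in some $X_{ijl}$.

Suppose that $s=x+y\ge1$. Then $\binom t2\le\binom z2+13s+\binom s2$. Moreover $ax+by\ge g(s)$, where $g(s)=bs$ for $s\le b$ and $g(s)=b^2+a(s-b)$ for $s\ge b$. The function $g(s)-13s-\binom s2$ is concave on each of $[1,b]$ and $[b,a+b]$. Its values at $1$, $b$ and $a+b$ are
\[
13,\qquad 13,\qquad \tfrac12\bigl((a-b)^2-25(a+b)\bigr)\ge13 .
\]
Hence $\mu(S)>\binom t2$.

So the graph is Maxwell-independent, and its components are the eight sets $X_{ijl}$. A pair in $X_{ijl}$ avoids one of $A_i,B_j,C_l$, and changing that index gives a second component containing the pair. Finally, $A_i\cup B_j$ and the two glued vertices of $C_l$ form a separator of size $d-1$ in the graph induced by $X_{ijl}$. That graph is therefore not rigid. Being tight, it is dependent.
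\end{proof}

\subsection{Dress' Upper Bound in All Dimensions}\label{sec:dress}

The {\em closure} $\overline G$ of $G$ is obtained by adding every pair $uv$ with $\rank_d(G+uv)=\rank_d(G)$. Dress conjectured in 1987 that $\rank_3(G)$ equals the count $\IEf$ of the maximal cliques of $\overline G$ with at least five vertices (see \cite{JJV}).

Jackson, Jord\'an and Vill\'anyi \cite[Section 3]{JJV} recently proved that this count is an upper bound. Their argument also works at one vertex at a time. It uses coning and the characterization of rigidity in the plane, which ties it to $d=3$. Theorem \ref{thm:IE} removes that restriction. Our proof also uses the observation, exploited in \cite{GGLT}, that a motion of rigid bodies is piecewise affine.

\begin{thm}\label{thm:dress}
Let $d\ge1$, let $G$ be any graph, and let $\X$ be the family of vertex sets of the maximal cliques of $\overline G$ with at least $d+2$ vertices. Then $\X$ is $(d+1)$-light. Consequently $\rank_d(G)\le\IEf(\X)$, where the count is taken in $\overline G$.
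\end{thm}

\begin{proof}
The second assertion follows from the first by applying Theorem \ref{thm:IE}(c) to $\overline G$.

Put $k=d+1$ and suppose that $\X$ is not $k$-light. Repeatedly delete one vertex from one member, and stop as soon as the family is $k$-light. The last deletion lowered each overlap by at most one. So the final family has a subfamily $X_1',\dots,X_m'$, with $m\ge2$, whose overlap is exactly $k(m-1)$. Let $X_i\supseteq X_i'$ be the original cliques. Omitting $X_i'$ leaves an overlap of at most $k(m-2)$, so $X_i'$ shares at least $k$ vertices with the union of the others. In particular, $|X_i'|\ge k$.

Let $Z=\bigcup_iX_i'$ and $q(u)=(p(u),1)$ for $u\in Z$. Multiplying the vectors $q(u)$ by new algebraically independent scalars makes $q$ generic, so Lemma \ref{lem:scene} applies. It gives
\[
\dim\sum_iW_q(X_i')=\sum_i(|X_i'|-k)=|Z|-k=\dim W_q(Z).
\]
Hence $\sum_iW_q(X_i')=W_q(Z)$. A real function on $Z$ is orthogonal to $W_q(X)$ exactly when it agrees on $X$ with an affine function of $p(u)$. So a function that is affine on each $X_i'$ is affine on $Z$.

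Let $\dot p:V\to\R^d$ be any vector in the kernel of the rigidity matrix of $G$. It is also in the kernel of the rigidity matrix of $\overline G$. On the clique $X_i$ it is therefore a trivial motion: $\dot p(u)=S_ip(u)+t_i$, with $S_i$ skew-symmetric. By the previous paragraph, $\dot p$ is given by a single affine map on $Z$. Each $X_i'$ contains $d+1$ affinely independent points, so all the pairs $(S_i,t_i)$ coincide.

Thus $(\dot p(u)-\dot p(v))\cdot(p(u)-p(v))=0$ for all $u,v\in X_1\cup X_2$ and all such $\dot p$. This means that $X_1\cup X_2$ is a clique of $\overline G$, contradicting the maximality of $X_1$ and $X_2$.
\end{proof}

\subsection{Cofactor and Hyperconnectivity Matroids}\label{sec:other}

Two other matroids obey Maxwell's count. Order the vertices, and let $u<v$.

In the {\em $C^{d-2}_{d-1}$-cofactor matroid} \cite{Wlong}, $p:V\to\R^2$ is generic and $h(x,y)=(x^{d-1},x^{d-2}y,\dots,y^{d-1})$. The row of $uv$ has $h(p(u)-p(v))$ in the columns of $u$ and its negative in the columns of $v$.

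In the {\em $d$-hyperconnectivity matroid} \cite{Kalai}, $p:V\to\R^d$ is generic. The row of $uv$ has $p(v)$ in the columns of $u$ and $-p(u)$ in the columns of $v$.

In both matroids, $K_n$ has rank $dn-D$ for $n\ge d$ \cite{Wlong,Kalai}.

\begin{thm}\label{thm:other}
For every $d\ge1$, Theorems \ref{thm:main} and \ref{thm:IE} hold with the generic rigidity matroid replaced by the $C^{d-2}_{d-1}$-cofactor matroid or by the $d$-hyperconnectivity matroid.
\end{thm}

For the cofactor matroid we use the GM-MDS theorem of Lovett \cite{Lovett} and of Yildiz and Hassibi \cite{YH}. Its connection with generic arrangements of subspaces is developed in \cite{BGM}. We need the following special case of \cite[Theorem 1.7]{Lovett}.

\begin{quote}
Let $t_u$, $u\in N$, be indeterminates. Let $S_1,\dots,S_m\subseteq N$ have size less than $\kappa$, and suppose that
\[
\sum_{i\in I}(\kappa-|S_i|)+\Bigl|\bigcap_{i\in I}S_i\Bigr|\le\kappa\qquad\text{for all nonempty }I\subseteq\{1,\dots,m\}.
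\]
Then the polynomials $x^r\prod_{u\in S_i}(x-t_u)$, for $1\le i\le m$ and $0\le r<\kappa-|S_i|$, are linearly independent over $\mathbb{F}(t_u:u\in N)$.
\end{quote}

\noindent
The statement in \cite{Lovett} is for finite fields $\mathbb{F}$. It shows that a maximal minor of the coefficient matrix is a nonzero integer polynomial. So the independence also holds over $\R$ when the $t_u$ are algebraically independent real numbers.

\begin{proof}[Proof of Theorem \ref{thm:other}]
The proofs in Section \ref{sec:main} use only two facts about the matroid. One is the upper bound on the rank of a clique. The other is the conclusion of Lemma \ref{lem:scene}, with $k=d$, for the vectors $q(u)$ that the rows $uv$ have in the columns of a fixed vertex $v$. For hyperconnectivity, $q(u)=\pm p(u)$, and the lemma applies directly.

For the cofactor matroid, $q(u)$ is a nonzero multiple of $(1,t_u,\dots,t_u^{d-1})$, where $t_u$ is the slope of $p(u)-p(v)$. These slopes are algebraically independent, and we may take the multiples to be $1$.

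Let $X_1,\dots,X_m$ be a $d$-light family in $N=V\setminus\{v\}$. As before, we may assume that $|X_i|>d$ for all $i$. Put $\kappa=|N|-d$. By Lagrange interpolation and a comparison of dimensions, the map
\[
g\ \longmapsto\ \Bigl(g(t_u)\Big/\prod_{u'\in N\setminus\{u\}}(t_u-t_{u'})\Bigr)_{u\in N}
\]
is an isomorphism from the polynomials of degree less than $\kappa$ onto $W_q(N)$. It sends the multiples of $\prod_{u\in S_i}(x-t_u)$ onto $W_q(X_i)$, where $S_i=N\setminus X_i$. Since $\kappa-|S_i|=|X_i|-d$, the hypothesis of the quoted theorem says exactly that the family is $d$-light. Hence the sum of the $W_q(X_i)$ is direct.
\end{proof}

Let $u_d(G)$ be the minimum of $\IEf(\X)$ over all admissible families $\X$ whose members have at least $d$ vertices. The empty family is allowed. For every maximal Maxwell-independent subgraph $\M$ of $G$, we have shown that
\[
\rank_d(G)\ \le\ u_d(G)\ \le\ |E(\M)|,
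\]
and the same holds for the two other rank functions. In three dimensions the middle term can be identified.

\begin{cor}\label{cor:three}
For every graph $G$, the number $u_3(G)$ is the rank of $G$ in the $C^1_2$-cofactor matroid.
\end{cor}

\begin{proof}
By Theorem \ref{thm:other}, the cofactor rank is at most $u_3(G)$. For the converse we use a theorem of Clinch, Jackson and Tanigawa \cite[Theorem 6.1]{CJT}. It states that the cofactor rank is the minimum of
\[
|F|+\sum_{X\in\X}(3|X|-6)-\sum_{e\in\binom V2:\ n_e\ge1}(n_e-1)
\]
over all $F\subseteq E$ and all $2$-thin, $4$-shellable covers $\X$ of $E\setminus F$ by sets of size at least five. Here {\em $2$-thin} means that two members share at most two vertices. The term {\em $4$-shellable} means that, in some order, each member has at most four vertices in the union of the earlier ones.

Restricting this order to a subfamily shows that such an $\X$ is $4$-light, and hence admissible. Also $f\le|F|$, so $\IEf(\X)$ is at most the displayed quantity.
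\end{proof}

Whiteley conjectured that the $C_2^1$-cofactor matroid is the $3$-dimensional generic rigidity matroid (see \cite{Wlong,JJV}). By Corollary \ref{cor:three}, a graph with $\rank_3(G)<u_3(G)$ would disprove that conjecture.

\section{Open Problems}\label{sec:open}

\subsection{Abstract Rigidity Matroids}

An {\em abstract $d$-rigidity matroid} is a matroid of rank $dn-D$ on the edges of $K_n$ in which every copy of $K_{d+2}$ is a circuit (see \cite{CJT}). Does Theorem \ref{thm:main} hold for all such matroids? We have not been able to decide this. Our proof needs a linear representation that is sufficiently generic at each vertex, and Proposition \ref{prop:example} shows that removing one component at a time with an independent set of shared edges is not always possible.

\subsection{A Matroid Between Independence and Maxwell-Independence}

Cheng and Sitharam \cite[Section 4.2]{CS} asked for stronger notions of independence whose maximal sets give better bounds on the rank. A candidate is the collection of edge sets $F$ with $u_d(F)=|F|$. For $d=3$ these are the independent sets of a matroid, by Corollary \ref{cor:three}. We do not know whether $u_d$ is a matroid rank function for $d\ge4$, or whether it can be computed in polynomial time.

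\end{document}
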